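\documentclass[amsmath,amssymb,aps,pra,twocolumn]{revtex4-2}
\usepackage{bm}

\begin{document}

\title{Deeply bound molecular ions from three-body collapse of a cold ion in its parent gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rare collisions that take a cold ion in a dense ultracold gas directly into a deeply bound molecular state. For classical motion in the polarization potential, we prove that the rate of Rb$^+$+Rb+Rb recombination into binding energies above $E_{\rm b}$ falls off no faster than $E_{\rm b}^{-\beta}$, with an algebraic exponent $\beta=0.8449$. The exponent stems from a Wannier-type collapse in which both atoms fall onto the ion from the same side, and it also governs single molecule-atom quenching collisions. In contrast to earlier descriptions of the products, the derivation involves neither a fit nor perturbation theory. It implies that the mean energy release is set by short-range physics, and that the molecular signal surviving a dissociation field $E_{\rm ex}$ decays no faster than $E_{\rm ex}^{-0.676}$. For a heavy ion we also obtain the full distribution in closed form. For rubidium, the prefactor and a matching upper bound remain open.
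\end{abstract}

\maketitle

A single ion in an ultracold gas has become a well-controlled setting for chemistry at millikelvin energies and below \cite{Tomza2019}. At high density, its lifetime is limited by ion-atom-atom three-body recombination (TBR) \cite{Haerter2012,Kruekow2016}. The total rate coefficient scales with the collision energy as $K_3\propto E^{-3/4}$ \cite{PerezRios2015}. Classical trajectory calculations have confirmed this law for many species \cite{Mirahmadi2023,Koots2026}, and current theory addresses the resonant regime of few partial waves \cite{Thielemann2026}. The reaction products were probed by Dieterle \textit{et al.} \cite{Dieterle2020}, who placed a free Rb$^+$ ion in a Bose-Einstein condensate and sorted the resulting Rb$_2^+$ by binding energy with an electric field.

The distribution of these binding energies is far less settled than the total rate. In Ref.~\cite{Dieterle2020} it was modeled by wave function overlaps at a fitted collision energy, followed by quenching with Born-approximation branching ratios \cite{Jachymski2020}. The model underestimated the deeply bound fraction at early times, which pointed to its treatment of TBR. Trajectory calculations place the typical binding energy near $E$ and suggest that deep products are highly improbable \cite{Kruekow2016}. They also find that quenching mostly proceeds by one or two vibrational quanta \cite{Mohammadi2021}. The closest scaling law is due to Haze \textit{et al.} \cite{Haze2023}. For three identical ultracold atoms they found state-resolved rates roughly proportional to $1/E_{\rm b}$, and explained them with a perturbative model that they also evaluated for $r^{-4}$ potentials. We know of no nonperturbative result for the tail of the distribution in the ion-atom-atom problem.

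In this paper, we derive a lower bound on this tail with an exact exponent, for both TBR and secondary quenching. We adapt Wannier's idea that a threshold exponent counts the instabilities of a self-similar trajectory \cite{Wannier1953,Kuchiev1998}, which has been applied before to breakup with inverse-power potentials \cite{Grujic1988}. We work in the variables of McGehee, who showed that near-triple collisions of gravitating bodies can eject one of them at arbitrarily high speed \cite{McGehee1974}. Wannier theory usually has to assume how the reaction zone connects to the asymptotic channels. Here we establish both connections explicitly.

Our starting point is an ion of mass $M$ and two atoms of mass $m$, at positions $\bm r_1$ and $\bm r_2$ relative to the ion. Each atom is attracted by the potential $-C_4/(2r^4)$. In units where $C_4$ and the ion-atom reduced mass $\mu$ equal one,
\begin{equation}
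\ddot{\bm r}_i=-\bm f(\bm r_i)-\epsilon\,\bm f(\bm r_j),\qquad \bm f(\bm r)=\frac{2\bm r}{r^6},
\label{eq:motion}
\end{equation}
with $j\neq i$ and $\epsilon=m/(m+M)$. The center-of-mass energy is
\begin{equation}
E=\frac{\dot{\bm r}_1^2+\dot{\bm r}_2^2-2\epsilon\,\dot{\bm r}_1\cdot\dot{\bm r}_2}{2(1-\epsilon^2)}-\frac{1}{2r_1^4}-\frac{1}{2r_2^4}.
\label{eq:energy}
\end{equation}
We take the low-energy limit, in which the atom-atom interaction drops out and the repulsive core shrinks to a point. An atom that reaches $r=0$ makes a \emph{contact} and re-emerges with unchanged pair energy and angular momentum. The motion depends smoothly on the initial conditions across a contact \cite{footnote1}. In the parent gas, each contact transfers the charge with probability $p$, which reverses the sign of $\bm r_i$. We assume only $0<p<1$.

As in a condensate, let the ion move at speed $u$ through atoms at rest with density $n$. A pair of atoms is labeled by its initial separation $\bm d_0$ and the impact parameter $\bm b$ of its midpoint. Molecules bound by more than $E_{\rm b}$ are formed at the rate $n^2K_3(E;E_{\rm b})$, where
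\begin{equation}
K_3(E;E_{\rm b})=\frac{u}{2}\int d^2b\,d^3d_0\;P(\bm b,\bm d_0)
\label{eq:rate}
\end{equation}
and $P$ is the probability of that outcome. The model is invariant under $r\to\lambda r$, $t\to\lambda^3t$, $E\to\lambda^{-4}E$. Hence $E^{3/4}K_3$ depends only on $E_{\rm b}/E$. Our main result is that for $m=M$ there is a constant $c>0$, depending only on $p$, such that for all $E_{\rm b}\geq E$
\begin{equation}
K_3(E;E_{\rm b})\geq c\,\frac{C_4^{5/4}}{\mu^{1/2}E^{3/4}}\left(\frac{E}{E_{\rm b}}\right)^{\beta},
\label{eq:main}
\end{equation}
with
\begin{equation}
\beta=\frac18\left(\sqrt{\frac{67}{3}}+2\sqrt{\frac{19}{3}}-3\right)=0.8449 .
\label{eq:beta}
\end{equation}
To prove it, we find a collapsing solution and its instabilities, show that the incoming atoms reach it, and show that trajectories leaving it form molecules. A volume estimate then gives the rate.

First, we remove the overall size from the dynamics. Let $\bm Q$ be a six-dimensional coordinate in which the kinetic energy in Eq.~(\ref{eq:energy}) is $\dot{\bm Q}^2/2$. Write $\bm Q=\rho\bm s$ with $|\bm s|=1$, so that the potential takes the form $-W(\bm s)/(2\rho^4)$. A prime denotes the derivative with respect to the rescaled time $d\tau=dt/\rho^3$. With $v=-\rho^2\dot\rho$, $\bm w=\bm s'$, and $h=E\rho^4$, the equations of motion become
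\begin{gather}
\rho'=-v\rho,\qquad h'=-4vh,\qquad v'=w^2-4h,\nonumber\\
\bm w'+v\bm w=\tfrac12\nabla W,\qquad v^2+w^2=W+2h ,
\label{eq:mcgehee}
\end{gather}
where $\bm w'$ and $\nabla W$ are projected onto the sphere $|\bm s|=1$. The variables $(\bm s,\bm w,h)$ form a closed eleven-dimensional system.

Equation~(\ref{eq:motion}) has radial solutions with $\bm r_1=\bm r_2=\bm r$. They obey $\ddot r=-2(1+\epsilon)/r^5$, and $\dot r^2=(1+\epsilon)/r^4$ at zero energy. In the new variables these collapses form a two-sphere of equilibria, labeled by the direction of $\bm r$, with a constant $v=v_*>0$. A small separation $\bm d=\bm r_1-\bm r_2$ has components along and across $\bm r$ that satisfy
\begin{equation}
\ddot d_\parallel=\frac{10(1-\epsilon)}{r^6}\,d_\parallel,\qquad
\ddot d_\perp=-\frac{2(1-\epsilon)}{r^6}\,d_\perp .
\label{eq:tidal}
\end{equation}
Inserting $d/r\propto r^{-k}\propto e^{kv_*\tau}$ gives $k^2+k-2=10\kappa$ and $k^2+k-2=-2\kappa$, respectively. Here $\kappa=(1-\epsilon)/(1+\epsilon)=M/(M+2m)$. The positive roots are
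\begin{equation}
k_\parallel=\frac{\sqrt{9+40\kappa}-1}{2},\qquad k_\perp=\frac{\sqrt{9-8\kappa}-1}{2},
\label{eq:roots}
\end{equation}
and $k_\perp$ occurs twice. The other roots are $-1-k_\parallel$ and $-1-k_\perp$. The remaining five modes belong to the common motion of the atoms. They are its direction ($k=0$, twice), its angular momentum ($k=-1$, twice), and $h$ ($k=-4$). The sphere of equilibria is therefore normally hyperbolic with three unstable directions. We define
\begin{equation}
\beta(\kappa)=\tfrac14(k_\parallel+2k_\perp),
\label{eq:betageneral}
\end{equation}
which gives Eq.~(\ref{eq:beta}) at $\kappa=1/3$.

Next, we turn to the entrance channel. The trajectory with $\bm b=\bm d_0=0$ is a head-on collapse and lies on the stable manifold of the equilibria. Equation~(\ref{eq:tidal}) holds along it, with $\bm d\to\bm d_0$ and $\dot{\bm d}\to0$ as $t\to-\infty$. A variation is tangent to the stable manifold only if $d/r\to0$ at the collapse. We show that no nonzero $\bm d_0$ has this property.

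A positive $d_\parallel$ is convex in $t$ and starts at rest, so it never decreases. For $d_\perp>0$ we compare with $g=r\int_{-\infty}^t dt_1/r^2(t_1)$. This function solves $\ddot g=-2(1+\epsilon)g/r^6$ and has the initial data $g\to1/u$, $\dot g\to0$. Then
\begin{equation}
\frac{d}{dt}\left(\dot d_\perp g-d_\perp\dot g\right)=\frac{4\epsilon}{r^6}\,d_\perp g>0 ,
\end{equation}
so $d_\perp/g$ increases. Since $g/r$ increases too, $d_\perp/r$ cannot tend to zero. Thus the three-dimensional family of initial separations crosses the stable manifold transversally. By continuity, this remains true for all $\bm b$ in a small disk.

We now come to the exit channel and set $\epsilon=1/2$. We follow one trajectory of the unstable manifold, the zero-energy collinear one that grows out of the mode $k_\parallel$. Let $z_1$ and $z_2$ be the signed positions of the atoms on the line. The kinetic energy is Euclidean in the plane with coordinates $(2z_2-z_1)/\sqrt3$ and $z_1$. Two \emph{walls}, $z_1=0$ and $z_2=0$, cut this plane into wedges. Their opening angle is $\phi=120^\circ$ if the atoms are on the same side of the ion, and $\phi=60^\circ$ otherwise. At a contact the trajectory is reflected from a wall, or passes through it if the charge is exchanged.

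Measure the angle $\delta$ from one wall and put $x=\rho\cos\delta$, $y=\rho\sin\delta$. Then $y$ is the distance of one atom from the ion, and $(\sqrt3x\pm y)/2$ is that of the other, with the upper sign in the wide wedge. We have
\begin{equation}
W=\csc^4\delta+\csc^4(\phi-\delta),\quad
\ddot x=-\frac{32\sqrt3}{(\sqrt3x\pm y)^5}<0 .
\label{eq:wedge}
\end{equation}
In the wide wedge $\ddot x\geq-32/(9x^5)$. Consequently the quantity
\begin{equation}
J=\dot x^2-\frac{16}{9x^4}
\label{eq:J}
\end{equation}
decreases there while $\dot x<0$ and increases while $\dot x>0$. The angular force always points to the nearer wall, and a leg directed toward that wall ends on it at $\rho>0$ \cite{footnote2}. Between two contacts, a trajectory therefore either turns once and returns to the same wall, or crosses the bisector to the other wall.

The velocity $v$ diverges at a contact, but its finite part turns out to be monotonic from one contact to the next. Near a wall $\dot y\simeq\mp1/y^2$, so $v=-\rho(x\dot x+y\dot y)$ behaves as
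\begin{equation}
v=\pm\cot\delta+v_0+o(1),\qquad v_0=-x^2\dot x ,
\end{equation}
with the upper sign before the contact. The value $v_0$ is the same before and after, with or without charge exchange. At zero energy Eq.~(\ref{eq:mcgehee}) gives $dv=|w|\,|d\delta|$. On a leg leaving the wall, therefore,
\begin{equation}
v(\delta)=v_0-\cot\delta+\int_0^\delta\left(|w|-\csc^2\delta_1\right)d\delta_1 .
\label{eq:leg}
\end{equation}
For $\delta\leq\phi/2$ we have $|w|\leq\sqrt W\leq\csc^2\delta+\frac12\csc^4(\phi/2)\sin^2\delta$. Hence $v\leq v_0-D_\phi/2$ on this leg up to the bisector, where
\begin{equation}
D_\phi=2\cot\frac\phi2-\csc^4\frac\phi2\int_0^{\phi/2}\sin^2\delta\,d\delta .
\end{equation}
The leg back to a wall obeys the time-reversed relation. Adding the two, we find that $v_0$ drops by at least $D_\phi$ between successive contacts. The two values are
\begin{equation}
D_{60^\circ}=4\sqrt3-\frac{4\pi}{3}>2.73,\qquad D_{120^\circ}>0.60 .
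\label{eq:drop}
\end{equation}

These bounds decide the fate of our trajectory. It comes from $x=\infty$ with $J=0$, leaves the bisector of the wide wedge, and falls onto a wall. Since $\dot x<0$ and $J<0$, the first contact has $0<v_0<4/3$. Let the charge be exchanged there, so that the trajectory enters the narrow wedge. On the outgoing leg $v<4/3-D_{60^\circ}/2<0$, so $\rho$ grows. At the same time $x\geq\rho/2$ decreases at a rate bounded away from zero. The leg thus ends after a finite time, and a second contact follows with
\begin{equation}
v_0<\tfrac43-2.73<-\tfrac43 .
\end{equation}
Let the charge be exchanged once more, and not at the following contacts. The trajectory is then in a wide wedge with $\dot x>0$ and $J>0$, where $x$ now refers to the wall just crossed. From here on $J$ only grows, so one atom escapes with nonzero speed. Because the total energy is zero, the remaining pair has an energy of at most $-J/2$ and is bound.

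This outcome is robust. After finitely many contacts, $x$ greatly exceeds the size of the molecule. As long as the pair keeps half its binding energy, its size is bounded and the force on the free atom is $O(x^{-5})$ for any molecular orientation. The remaining work is then $O(x^{-4})$, too small to stop the atom or to halve the binding energy. Later charge exchanges are therefore harmless. The finite initial part of the trajectory is stable under small three-dimensional perturbations. We conclude that a point on the local unstable manifold has a neighborhood $U$ in $(\bm s,\bm w,h)$ with the following property. A trajectory that is in $U$ at size $\rho$ yields, with probability at least $p_0>0$, a molecule bound by at least $c_1/\rho^4$. The same holds for all rotated copies of $U$.

It remains to count the trajectories that reach $U$. We set $E=1$ and use the inclination lemma for normally hyperbolic manifolds \cite{Cresson2015}. Take a disk of the unstable dimension that crosses the stable manifold transversally. The lemma states that its forward images contain pieces that approach the local unstable leaves in the $C^1$ sense. We apply it to the family $\bm d_0$ at fixed small $\bm b$. After any sufficiently long rescaled time $T$ near the equilibria, the image meets $U$, or a rotated copy, in a set whose three-dimensional volume is bounded below independently of $T$.

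During this passage, the distance to the equilibria is $O(e^{-a\tau}+e^{-a(T-\tau)})$ for some $a>0$, so its integral over $\tau$ is bounded. In a metric that makes the linear modes orthogonal, a three-dimensional volume grows at a rate of at most $v_*(k_\parallel+2k_\perp)=4\beta v_*$, plus a term of the order of that distance. The initial separations that reach $U$ therefore fill a volume of at least $c_2e^{-4\beta v_*T}$. Likewise $v-v_*$ has a bounded integral, so they arrive with $\rho\leq c_3e^{-v_*T}$. The constants are uniform in $\bm b$. Equation~(\ref{eq:rate}) now gives
\begin{equation}
K_3\!\left(1;\,c_1c_3^{-4}e^{4v_*T}\right)\geq c_4\,e^{-4\beta v_*T}
\end{equation}
for all large $T$. This is Eq.~(\ref{eq:main}) for large $E_{\rm b}/E$. Since $K_3$ is nonincreasing in $E_{\rm b}$, it extends to all $E_{\rm b}\geq E$, which completes the proof.

Two consequences follow at once. The lower bound at fixed $E_{\rm b}$ varies only as $E^{0.095}$, so it is nearly independent of the collision energy. Moreover, the rate of energy release $n^2\int K_3\,dE_{\rm b}$ diverges because $\beta<1$. The typical product is bound by about $E$, but the mean binding energy is set by the scale at which the long-range model fails.

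Secondary molecule-atom collisions have the same tail. Consider an ensemble of such collisions whose phase-space density is continuous, and positive near the collinear collisions of a nonrotating molecule with some binding energy and collision energy, at all vibrational phases. We claim that its rate of quenching beyond $E_{\rm b}$ is at least proportional to $E_{\rm b}^{-\beta}$. It suffices to find one of these collinear trajectories on the stable manifold. Its neighborhood is then filled by transversal disks, and the count above applies.

To find it, start in the wide wedge at large $x$ with $\dot x<0$, and let no charge be exchanged. By Eq.~(\ref{eq:wedge}), the trajectory reaches either the bisector or $\rho=0$ in finite time. The bisector is invariant, so it can only be crossed transversally. If no vibrational phase led to $\rho=0$, the number of contacts before the crossing would be locally constant in the phase. But this number differs by one between a start just before a contact and a start just after it. Hence some phase leads to collapse.

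Along this collapse $h\to0$, and $\int|h|\,d\tau=|E|\int\rho\,dt$ converges. Equation~(\ref{eq:drop}) therefore holds up to vanishing corrections. As $v_0=-x^2\dot x$ stays positive, there are only finitely many contacts. After the last one, $\delta$ increases monotonically and $v$ is bounded. Equation~(\ref{eq:mcgehee}) then gives $\int w^2d\tau<\infty$, hence $w\to0$ and $dW/d\delta\to0$. The trajectory thus tends to the equilibrium at $\delta=60^\circ$, as required.

The tail carries over to the field-dissociation signal of Ref.~\cite{Dieterle2020}, without any model for the relaxation or for the dissociation dynamics \cite{PerezRios2021}. A molecule formed with binding energy $E_{\rm b}$ has the laboratory kinetic energy $K\leq(\sqrt{E+E_{\rm b}}+\sqrt E)^2/3$. For $E_{\rm b}\geq24E$ this is at most $E_{\rm b}/2$. A collision with an atom at rest cannot raise the molecule's total energy. Its binding energy therefore never falls below $E_{\rm b}/2$, however many separate collisions follow.

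Now let the field rise monotonically to $E_{\rm ex}$. It exerts a force on the relative coordinate that reaches $F=qE_{\rm ex}/2$, where $q$ is the elementary charge. As long as $r\leq R$, the ramp raises the pair energy, including the field term, by at most $FR$. Reaching $r=R$ requires an energy of at least $-C_4/(2R^4)-FR$. With $R=(C_4/F)^{1/5}$, we see that any molecule bound by more than $\frac52(C_4F^4)^{1/5}$ survives, whatever its orientation, its rotation, and the ramp speed. At fixed $n$ and $E$, the detected molecular fraction thus obeys
\begin{equation}
\eta\geq n^2\,t_{\rm ion}\,K_3\!\left(E;5(C_4F^4)^{1/5}\right)\geq c_5\,E_{\rm ex}^{-4\beta/5}
\label{eq:signal}
\end{equation}
once $5(C_4F^4)^{1/5}\geq24E$. Here $t_{\rm ion}$ is the mean time spent as an atomic ion before extraction, $c_5$ is independent of the field, and $4\beta/5=0.676$.

For other species, only the exit channel has to be reexamined. If some trajectory of the unstable manifold ends in a molecule, Eq.~(\ref{eq:main}) holds with the exponent of Eq.~(\ref{eq:betageneral}). We have verified this condition only for the parent gas. The function $\beta(\kappa)$ is concave, equals $3/4$ at both ends of the mass range, and never exceeds $0.858$ \cite{footnote3}.

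The heavy-ion limit provides an independent check of the exponent. There, leading-order perturbation theory in $\epsilon$ gives the whole distribution. We take a thermal gas and no charge exchange. At $\epsilon=0$ the atoms move independently. They make contacts from isotropic directions at the Langevin rate $nk_{\rm L}$, with $k_{\rm L}=2\pi\sqrt{C_4/\mu}$, and near a contact $r_i=(3|t-t_i|)^{1/3}$. To first order, the pair energy of atom 1 changes by $\epsilon\int\dot{\bm r}_1\cdot\ddot{\bm r}_2\,dt$, where $\ddot{\bm r}_2$ includes the impulse of the core. This change is $O(\epsilon)$ unless the delay $\Delta=t_2-t_1$ is short.

For short delays, $\int\dot r_1\dot r_2\,dt=3^{-4/3}B|\Delta|^{-1/3}$ with $B=\Gamma(1/3)^2/\Gamma(2/3)$. Indeed, each of the three time intervals separated by the contacts gives this beta integral, the middle one with a minus sign. Differentiating with respect to $\Delta$ yields the energy change
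\begin{equation}
3^{-7/3}\,\epsilon B\cos\theta\;{\rm sgn}(\Delta)\,|\Delta|^{-4/3},
\end{equation}
where $\theta$ is the angle between the two directions of approach. A fixed transfer requires $\Delta=O(\epsilon^{3/4})$. The local kinetic energies are then $O(1/\epsilon)$, which justifies both the short-time form and the first-order treatment.

An atom arriving with energy $E_1$ ends up bound by more than $E_{\rm b}>0$ if $\Delta$ lies in a window of length $[3^{-7/3}\epsilon B|\cos\theta|/(E_1+E_{\rm b})]^{3/4}$. We multiply this length by $k_{\rm L}^2$ and use $\langle|\cos\theta|^{3/4}\rangle=4/7$ to obtain
\begin{equation}
K_3\simeq\frac{16\pi^2B^{3/4}}{7\cdot3^{7/4}}\;\frac{\epsilon^{3/4}C_4^{5/4}}{\mu^{1/2}}\left\langle(E_1+E_{\rm b})^{-3/4}\right\rangle .
\label{eq:heavy}
\end{equation}
The average is over the Maxwell distribution, and the numerical factor is $11.5$. The tail exponent is $3/4=\beta(1)$, so in this limit the collapse exponent is the true one.

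For rubidium, the result has three limitations. First, Eq.~(\ref{eq:main}) is one-sided, and trajectories with many contacts could add a heavier tail. Second, we have not computed $c$. We therefore cannot say whether the tail accounts for the excess of deep molecules seen in Ref.~\cite{Dieterle2020}. Third, the proof concerns the classical long-range model, whose range of validity we can only estimate. At $E_{\rm b}=k_{\rm B}\times0.1$~K the molecule has a size $R_{\rm b}\approx150\,a_0$ and lies about a dozen vibrational levels below threshold. During the collapse, the atoms are separated by $d\sim R_{\rm b}(r/R_{\rm b})^{1-k_\perp}$. The ratio of their van der Waals force to the tidal force is $6C_6r^6/(C_4d^8)$, which is at most of order $6C_6E_{\rm b}/(C_4R_{\rm b}^2E)$. With $C_4=319$~a.u., $C_6\approx4700$~a.u., and $E=k_{\rm B}\times5$~mK, this is about $0.1$. We thus expect the model to apply over one to two decades in $E_{\rm b}/E$.

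In summary, we have shown that three-body collapse gives both recombination and quenching of an ion in its parent gas a heavy tail toward deep binding. The tail is bounded below by a power law whose exponent depends only on the masses, and the bound passes to the field-dissociation signal at all evolution times. Trajectory calculations that sample small initial atom separations could determine the prefactor and test whether the bound is saturated. In experiments, the predicted field dependence can be tested without calibrating the dissociation threshold. It would also be interesting to see how the collapse changes in a degenerate Fermi gas, where the close atom pairs that feed it are suppressed.

\begin{thebibliography}{99}
\bibitem{footnote1} Let $e$ and $\bm\ell$ be the energy and angular momentum of the colliding pair, and use $r$ as the independent variable. Then $dt/dr=\pm r^2(1-\ell^2r^2+2er^4)^{-1/2}$. The equations for $\bm r/r$, $e$, $\bm\ell$, and the position and velocity of the third particle relative to the pair's center of mass are all regular at $r=0$. Neighboring trajectories therefore also make a contact, and the passage through it is a smooth map.
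\bibitem{footnote2} On such a leg $|w|'\geq\frac12|dW/d\delta|-\sqrt{W+2h}\,|w|$, which keeps $|w|$ away from zero. The wall is thus reached at finite $\tau$. Near it $v\sim1/\delta$ and $|w|\sim1/\delta^2$, so $\int v\,d\tau$ converges and $\rho$ stays positive.
\bibitem{footnote3} The atoms can also collapse from opposite sides, $\bm r_1=-\bm r_2$. The same linearization applies with $\kappa\to1/\kappa$. Only the longitudinal mode is then unstable, and the corresponding exponent is $(\sqrt{9+40/\kappa}-1)/8$. It equals $1.29$ for $m=M$, lies below $\beta(\kappa)$ only for $m/M\lesssim0.1$, and also tends to $3/4$ for a heavy ion.
\end{thebibliography}

\end{document}
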